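# The 2-resonant fullerenes on at least 80 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Qi and Zhang determined the $k$-resonant fullerenes for every $k\neq2$ and asked for a characterization when $k=2$. We give one for all fullerenes with at least 80 vertices. Such a fullerene fails to be 2-resonant exactly when it has a face surrounded by pentagons, contains one further local configuration, or lies in one of two explicit families of nanotubes. The bound 80 is sharp. The proof uses no computer.

## 1. Introduction

A *fullerene* is a 3-connected cubic plane graph whose faces are pentagons and hexagons. It has exactly twelve pentagons. A set of disjoint hexagons is *resonant* if deleting their vertices leaves a graph with a perfect matching. A fullerene is *$k$-resonant* if every set of at most $k$ disjoint hexagons is resonant.

### Previous results

Ye, Qi and Zhang [1] proved that every fullerene is 1-resonant. Their main theorem says that for each $k\ge3$ the $k$-resonant fullerenes are the same nine graphs, all with at most 60 vertices. They left the case $k=2$ open. The following partial results are known.

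* Apart from the fullerenes on 20 and 24 vertices, a fullerene with a face surrounded by pentagons is not 2-resonant [1, Theorem 3.4].
* Leapfrog fullerenes are 2-resonant [1]. More generally, Kaiser, Stehlík and Škrekovski [2] proved this for all fullerenes without adjacent pentagons.
* Yang and Zhang [3] extended it to fullerenes avoiding two configurations $L$ and $R$, of four and three pentagons, with eleven exceptions. They also proved it for fullerenes with $n\ge60$ vertices and Clar number $(n-12)/6$ [4].

We prove a necessary and sufficient condition, with no restriction on the pentagons.

### The result

A *horseshoe* is a hexagon $h$ with exactly five pentagonal neighbours. Let $f$ be its sixth neighbour, and let $h^*$ be the face that meets $f$ in the edge opposite to $f\cap h$. The horseshoe is *bad* if $h^*$ is a hexagon.

We define three plane *caps*. Each has seven pendant half-edges in its outer face.

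**Cap A** (19 vertices) consists of a hexagon $u_1\dots u_6$, a 13-cycle $w_1s_1w_2s_2\dots w_6s_6s_7$, and the edges $u_iw_i$. Its pendant edges are at $s_1,\dots,s_7$.

Caps B and C both contain:

* a hexagon $u_0\dots u_5$;
* the paths $w_1s_1w_2s_2y_1$, $\;w_5s_4w_4s_3y_3$ and $s_1x_1t_1x_2t_2x_3t_3x_4s_4$;
* the edges $u_iw_i$ for $i=1,2,4,5$ and $t_iy_i$ for $i=1,2,3$;
* pendant edges at $u_0,w_1,x_1,x_2,x_3,x_4,w_5$.

**Cap B** (25 vertices) also has the edges $y_1y_2,\ y_2y_3$ and a vertex $w_3$ adjacent to $u_3,s_2,s_3$.

**Cap C** (31 vertices) also has a pentagon $q_0\dots q_4$, a path $y_1p_1y_2p_2y_3$, and the edges $q_0u_3,\ q_1s_2,\ q_2p_1,\ q_3p_2,\ q_4s_3$.

A *ring* is a 14-cycle with pendant edges pointing alternately to its two sides. An *$(X,Y)$-tube* consists of a cap $X$, zero or more rings, and a cap $Y$. Consecutive pieces are connected by identifying seven pendant edges of each in cyclic order.

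**Theorem 1.** *A fullerene $F$ with at least 80 vertices is not 2-resonant if and only if at least one of the following holds.*

* **(a)** *All neighbours of some face are pentagons.*
* **(b)** *$F$ has a bad horseshoe.*
* **(c)** *$F$ is an (A,B)-tube or an (A,C)-tube.*

*There is a fullerene on 78 vertices that is not 2-resonant and satisfies none of (a)–(c).*

With [1], this determines the $k$-resonant fullerenes on at least 80 vertices for every $k$. We do not list the finitely many exceptions below 80 vertices.

**Corollary 2.** *A fullerene with at least 80 vertices in which every face has at most four pentagonal neighbours is 2-resonant.*

Five pentagonal neighbours of a face force a copy of $L$ or $R$, so in this range Corollary 2 contains the theorems of [2] and [3].

**Corollary 3.** *No finite family of forbidden connected subgraphs characterizes 2-resonance, even among sufficiently large fullerenes.*

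The proof starts from the Tutte-set count used in [1, 2, 3], and several of the face types below appear in [2, 3]. We then turn an extremal Tutte set into a surface made of equilateral triangles, in the spirit of Thurston [10], and apply the Gauss–Bonnet formula.

## 2. Preliminaries

Write $\delta(X)$ for the set of edges with exactly one end in $X$, and $|X|$ for the number of vertices of $X$. The *spokes* of a face $h$ are the edges of $\delta(h)$.

Fullerenes are cyclically 5-edge-connected [5, 6]. In particular, three pairwise adjacent faces share a vertex. If a fullerene has a cyclic 5-edge-cut neither side of which is a pentagon, then it has a pentagon surrounded by pentagons [7, 8]. This gives the first of three facts.

**(F1)** If (a) fails, every edge cut with at most five edges has a side that is a pentagon or a path on at most three vertices.

**(F2)** Two disjoint faces $h,h'$ are joined by at most one edge. If they are joined, their only common neighbours are the two faces at that edge. Otherwise they have at most one common neighbour.

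Indeed, two common neighbours give a 4-cycle in the dual, hence a 4-edge-cut. One side of this cut is a single edge, which joins $h$ to $h'$ and lies on both common neighbours. Three common neighbours would therefore be pairwise consecutive around $h$, which is impossible.

**(F3)** Deleting the vertices of two disjoint faces $h,h'$ leaves a connected graph.

Indeed, the far ends of consecutive spokes of $h$ are connected along the face between them, unless that face meets $h'$. By (F2) there is at most one interruption around $h$. So the surviving neighbours of $h$ lie in one component, and likewise for $h'$. The two components coincide by 3-connectivity.

A *patch* is a connected plane graph $Y$ of maximum degree at most 3 whose bounded faces are pentagons or hexagons, and whose vertices of degree less than 3 lie on the outer face. Put $L(Y)=\sum_v(3-\deg v)$. Then $|Y|\equiv L(Y)\pmod 2$. If $Z$ is a nonempty connected subgraph of a fullerene $F$, each component $Y$ of $F-V(Z)$ is a patch with $L(Y)=|\delta(Y)|$.

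Bounds of the following kind are known; see [9]. We include a proof.

**Lemma 4.** *Let $Y$ be a patch with at most $6-d$ pentagons, where $1\le d\le6$, and let $L=L(Y)$.*

1. *$Y$ is a tree on $L-2$ vertices, or a pentagon, or $L\ge6$.*
2. *$|Y|\le L^2/d$.*
3. *If $L\ge5$, then $|Y|\le L^2-20$.*
4. *If $L=7$ and $d\ge2$, then $|Y|\le17$.*

*Proof.* We use induction on $|Y|$. Trees and single faces are immediate.

Suppose $Y$ has a cycle and a bridge. Deleting the bridge gives two patches with $L=L_1+L_2-2$, where $L_1\ge5$ and $L_2\ge3$. Thus $L\ge6$ and $L^2\ge L_1^2+L_2^2$, which gives parts 1–3. If $L=7$, then $(L_1,L_2)$ is $(6,3)$ or $(5,4)$, so $|Y|\le16+1$.

Otherwise $Y$ is 2-connected and is not a single face. Let it have $p$ pentagons. Its outer cycle has $L$ vertices of degree 2 and, by Euler's formula, $t=L-6+p\le L-d$ vertices of degree 3. Deleting this cycle leaves a union $Y'$ of patches whose values of $L$ sum to at most $t$. Hence
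$$|Y|\le L+t+t^2/d\le L^2/d.$$

If $Y'$ has a cycle, then $t\ge5$. If it has none, every bounded face of $Y$ meets the outer cycle, so $p\le t$. In both cases $L\ge6$.

By induction $|Y'|\le(L-1)^2-20$. (If $Y'$ is a forest, use $|Y'|\le L-3$.) Adding $L+t\le 2L-1$ gives part 3. In part 4 we have $t\le5$, so $|Y|\le7+5+5$. ∎

## 3. The obstructions and the sharpness example

**Each of (a)–(c) prevents 2-resonance.** For (a) this is [1, Theorem 3.4].

For (b), the faces $h$ and $h^*$ are disjoint, and by (F2) no edge joins them. Delete both. The far ends of the six spokes of $h$ then have at most five neighbours in total, one on each pentagon around $h$. So there is no perfect matching.

For (c), delete the hexagon on the vertices $u_i$ from each cap, and suppose the rest has a perfect matching.

* In A, the six vertices $w_i$ use six of the seven $s_i$, so at most one pendant edge is matched.
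* In each ring, equally many pendant edges are matched on the two sides.
* In B, deleting also the seven vertices $s_i,t_i$ leaves ten odd components. In C, deleting also the nine vertices $s_i,t_i,p_i$ leaves twelve. So at least three pendant edges of this cap are matched.

These statements are contradictory.

**The example on 78 vertices.** Take the cycles
$$u_0\dots u_5,\quad v_0\dots v_5,\quad q_0\dots q_4,\quad d_0\dots d_{12},\quad e_0\dots e_{10}$$
and the paths
$$a_0\dots a_{10},\quad b_0\dots b_{11},\quad c_0\dots c_{10},\quad z_1z_2z_3.$$
Add the following edges:

* $a_{2i}b_{2i+1}$ and $b_{2i}c_{2i}$ for $0\le i\le5$, and $u_ia_{2i-1}$ for $1\le i\le5$;
* $q_0u_0,\ q_1a_0,\ q_2b_0,\ q_3v_0,\ q_4a_{10},\ v_1c_0,\ v_4c_{10},\ v_5b_{11}$;
* $v_2d_1,\ v_3d_{11}$, and $c_{2i-1}d_{2i}$ for $1\le i\le5$;
* $d_0e_1,\ d_3e_2,\ d_5e_4,\ d_7e_6,\ d_9e_8,\ d_{12}e_9$;
* $z_1e_0,\ z_1e_3,\ z_2e_5,\ z_3e_7,\ z_3e_{10}$.

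This is a fullerene with 78 vertices and 41 faces. Its pentagons form four mutually disjoint clusters:

* four pentagons next to the $u$-hexagon;
* the $q$-pentagon and $q_1a_0b_1b_0q_2$;
* the pentagon $v_4c_{10}b_{10}b_{11}v_5$;
* the five faces meeting the $z$-path.

A face with five pentagonal neighbours would be adjacent to all of the last cluster. But the only hexagon adjacent to $e_{10}e_0z_1z_2z_3$ is $d_{12}d_0e_1e_0e_{10}e_9$, and it misses the pentagons through $e_5$. So no face has five pentagonal neighbours, and (a)–(c) all fail.

Delete the $u$-hexagon and the $v$-hexagon. Deleting further the 17 vertices $a_{2i},b_{2i},c_{2i-1}$ leaves 19 odd components: 17 single vertices, the $q$-pentagon, and a component on 27 vertices. So the fullerene is not 2-resonant. The bound 80 is therefore sharp in both Theorem 1 and Corollary 2.

## 4. An extremal Tutte set

In Sections 4–7, $F$ has $n\ge80$ vertices and satisfies neither (a) nor (b). We fix disjoint hexagons $h_1,h_2$ such that $G=F-V(h_1)-V(h_2)$ has no perfect matching. We must prove (c).

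Call $S\subseteq V(G)$ a *Tutte set* if the number $o$ of odd components of $G-S$ is at least $|S|+2$. One exists by Tutte's theorem and parity. Colour $S\cup V(h_1)\cup V(h_2)$ black and all other vertices white. A *black edge* is an edge with two black ends that is not an edge of $h_1$ or $h_2$. Let $e$ be the number of black edges.

The *excess* $\operatorname{ex}(C)$ of a component $C$ of $G-S$ is $|\delta(C)|-3$ if $C$ is odd and $|\delta(C)|$ if $C$ is even, where cuts are taken in $F$. It is even and nonnegative. Since $\sum_C|\delta(C)|=3|S|+12-2e$, we have
$$\sum_C\operatorname{ex}(C)+2e=12-3(o-|S|).$$

Suppose $o-|S|=4$. Then all components are single vertices and $e=0$. Each neighbour of $h_1$ is then a pentagon, or a hexagon with $h_1$ and $h_2$ on opposite sides. By (F2), (a) or (b) holds. Hence every Tutte set satisfies
$$o=|S|+2,\qquad \sum_C\operatorname{ex}(C)+2e=6.\tag{1}$$

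If $s\in S$ is adjacent to at most two odd components, then $S-s$ is again a Tutte set. We call this *releasing* $s$. By (1), the excess of the new component containing $s$ is the total excess of the components it absorbs, plus twice the number of black edges at $s$.

Let $\mu$ be the largest excess of a component, over all Tutte sets. Choose a smallest Tutte set attaining $\mu$. None of its vertices can be released, so each has its neighbours in three different odd components. Since $G$ is connected by (F3), there are no even components.

Now add to this set the middle vertex of every component that is a path on three vertices. Fix the resulting Tutte set $S$. It has the following properties.

**(N1)** Every component of $G-S$ is a single vertex or a pentagon, except for at most one component $K$, which has $|\delta(K)|\in\{7,9\}$.

**(N2)** No vertex of $S$ has two neighbours in one component.

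**(N3)** If $s\in S$ has a black neighbour, its other two neighbours are single-vertex components. Two such vertices of $S$ have no common white neighbour.

Property (N1) follows from (F1) and (1), and (N2) holds by construction.

Call the black edges and the pentagon components *defects*. By (1), there are three defects if $K$ is absent, one if $|\delta(K)|=7$, and none if $|\delta(K)|=9$.

To prove (N3), suppose first that $K$ is absent, so that $\mu\le2$. If (N3) failed, releasing the one or two offending vertices would give a component of excess at least 4. If $|\delta(K)|=7$, then $\mu=4$. As there is only one defect, (N3) could fail only if $s$ were adjacent to $K$. Releasing $s$ would then give excess 6.

If $K$ exists, then $F-K$ is connected. Otherwise one of its components has a cut of at most four edges, so it is a vertex or an edge, contrary to (N2). Thus $K$ is a patch and $\delta(K)$ is a cycle in the dual. Every face not contained in $K$ therefore meets $K$ in at most one path.

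### The faces

The *nodes* are $h_1$, $h_2$ and the *white nodes*, namely the pentagon components and $K$. Consider a face that is not contained in a node. We write its boundary as a cyclic word, up to reversal, in the following letters:

* $s$ is a vertex of $S$, and $w$ is a single-vertex component;
* $H,H'$ are edges of the two different hexagons $h_i$;
* $N,N'$ are maximal paths in different white nodes.

A letter $N$ has exactly two vertices unless it lies in $K$.

Cut the word at its capital letters. By (N2), (N3) and the bound of six on the length, only the following stretches can occur.

* Between $H$ and $N$: the empty word, $ws$ or $sws$.
* Between $N$ and $N'$: $s$.
* Between $H$ and $H'$: the empty word, $w$ or $ws$.
* If $H$ is the only capital: $wsw$, $wsws$ or $wssw$.
* If $N$ is the only capital: $sws$ or $swsws$.
* If there is no capital: $swswsw$ or $swsws$. The word $sswssw$ violates (N3).

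Combining these into faces of length five or six gives the first column of the table. The other columns are explained in Section 5.

| word | turns | features |
|---|---|---|
| $swswsw$ | no arc | |
| $swsws$ | $-2$, or no arc | leg, or free edge |
| $Hwsw$, $Nsws$ | $0$ | |
| $Hwsws$ | $-1$ | spur |
| $Hwssw$ | $1,\ 1$ | leg or rung |
| $Nswsws$ | $-2$ | notch |
| $HwH'w$, $NsN's$ | $2,\ 2$ | link |
| $HH'w$ | $2$ | tie |
| $HH'ws$ | $1=2-1$ | tie and spur |
| $HN$ | no arc | inside a join |
| $HwsN$ | $1$ | join |
| $HswsN$ | $0=1-1$ | join and spur |
| $HwH'N$, $HNsN'$ | $2=1+1$ | two joins |
| $HH'N$ | no arc | tie and two joins |

## 5. The surface

A black edge is a *tie* if it joins $h_1$ to $h_2$, and a *spur* if it joins $S$ to some $h_i$. A black edge within $S$ is *free*, a *leg* or a *rung* according as zero, one or two of its faces have type $Hwssw$. Its remaining faces are pentagons $swsws$.

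A leg belongs to the hexagon $h_i$ on its face $Hwssw$. The two faces of a rung meet different hexagons $h_i$, because three pairwise adjacent faces share a vertex. A *notch* is a face $Nswsws$; its letter $N$ necessarily lies in $K$.

Define a loopless plane multigraph $\Gamma$ on the nodes, with two kinds of edges.

* A *join* is a maximal run of consecutive spokes of $h_i$ ending in the same white node, together with the faces $HN$ between them. A join to a pentagon is a single spoke, by (F2). A join to $K$ has at most five spokes, since $F-K$ is connected.
* A *link* is a tie, a curve from $h_1$ to $h_2$ across a rung and its two faces, or a curve between the two nodes of a face $HwH'w$ or $NsN's$.

By (F2), at most one link between $h_1$ and $h_2$ does not come from a rung.

**Lemma 5.** *Every pentagon node is incident with an edge of $\Gamma$. Unless both a tie and a spur exist, each $h_i$ has a join, a spur, a leg, or at least two links.*

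*Proof.* An isolated pentagon node is surrounded by pentagons $Nsws$, giving (a).

Suppose $h_i$ violates the second statement. If it has no link, or its link is a tie, then all its neighbours are pentagons $Hwsw$ or $HH'w$, giving (a). Otherwise it is a horseshoe, and $h_i^*$ is either $h_{3-i}$ or the second face of a rung. This gives (b). ∎

Let $\Lambda$ be the graph on the vertices $s$ and $w$ whose edges are the $sw$-edges and the free edges. Take a unit equilateral triangle for each vertex of $\Lambda$, with the colour of that vertex and one side for each incident edge of $F$. Glue the triangles along the edges of $\Lambda$, respecting the plane embedding.

The result is a compact surface $\Omega$ with boundary, possibly disconnected. Write $|\Omega|$ for its number of triangles. It is flat, except for two interior vertices of angle $300^\circ$ for each free edge.

An *arc* is a maximal path of $\Lambda$ along a face whose boundary is not contained in $\Lambda$. Arcs correspond to boundary vertices of $\Omega$. At an arc with $i$ vertices the boundary has *turn* $3-i$, in units of $60^\circ$. These turns are listed in the table.

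A boundary side is a *step*, and has the colour of its triangle. Steps along $h_i$ are white, except at spurs. Steps along white nodes are black.

Remove a thin neighbourhood of the nodes, joins and links from the sphere. Also make a slit from $h_i$ across each of its legs, which does not change the topology. By the table, each remaining piece of an affected face contains exactly one arc, except in the faces $HH'N$. Hence **$\Omega$ is homeomorphic to the complement of a neighbourhood of $\Gamma$, with one disc omitted for each face $HH'N$.**

The table also shows how a boundary curve behaves as it follows $\Gamma$. It goes straight, with the following exceptions. Turns add when no step separates them.

* Passing a join, it turns by $1$.
* Passing a link, it turns by $2$. At a rung this is split as $1$, step, $1$.
* At a spur it makes $-1$, step, $-1$.
* At a leg it makes $1$, step, $-2$, step, $1$.
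* At a notch it turns by $-2$.

For a component of $\Omega$ with $b$ boundary curves and $g'$ free edges, Gauss–Bonnet gives
$$\text{total turn}+2g'=6(2-b).\tag{2}$$

Let $\nu,j,\lambda,g,\tau,\rho,z$ count, respectively, the white nodes, joins, links, free edges, spurs, notches and faces $HH'N$. The Euler characteristic of $\Omega$ is $j+\lambda-\nu-z$, and its total turn is $2j+4\lambda-2\tau-2\rho-4z$. Summing (2) over the components yields
$$3\nu+g+z=2j+\lambda+\tau+\rho.\tag{3}$$

To *fill* a leg, glue a new white triangle into its $300^\circ$ corner. The surface stays flat there, and the detour becomes one straight white step.

We use four further observations.

**(G1)** A flat disc with no negative turn is a convex lattice polygon. An equiangular hexagon with sides $a,b,c,a,b,c$ has $2(ab+bc+ca)$ triangles. One with sides $a,b,a,b,a,b$ has $a^2+4ab+b^2$.

**(G2)** Develop a flat, properly two-coloured annulus in $\mathbb C$ so that its white steps, traversed with the surface on the left, are cube roots of unity. If one boundary curve is straight and white, then the displacement $v$ of the other satisfies $v^3<0$.

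To see this, cut the annulus along a path between the two curves. The two sides of the cut develop to translates of each other, so the displacements of the two curves sum to zero.

**(G3)** A straight run of $l$ steps along $h_i$ or along a pentagon node gives $l-1$ pentagons $Hwsw$ or $Nsws$. Each of them meets just one node and is not contained in $K$.

**(G4)** If $h_i$ is joined to a pentagon node $Q$, then at most six pentagons, including $Q$, meet $h_i\cup Q$.

Otherwise, by (F3), the rest of $F$ is a patch with $L=9$ and at most five pentagons. Lemma 4 then gives $n\le11+61$.

## 6. The case where $K$ is absent

Here $\rho=0$, and all $\nu$ white nodes are pentagons. Let $\eta$ be the number of ties, and $\sigma$ the total number of legs and rungs. There are three defects, so
$$\nu+g+\sigma+\tau+\eta=3.\tag{4}$$

### 6.1. The graph $\Gamma$ is disconnected

Suppose $\Gamma$ is connected. Then $\Omega$ consists of $m$ discs, where (3) gives
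$$m=j+\lambda-\nu-z=2\nu+g-j-\tau.$$
The corresponding components of $\Lambda$ are patches. Their values of $L$ sum to the number of steps, which is $12+5\nu-2j-2\eta+2\sigma$.

Connect these patches by $m-1$ new bridges. We obtain one patch with $2g$ pentagons and, by (4), with $L=20-\nu-4g-4\eta$. For $g\le2$, Lemma 4 gives
$$n\le12+5\nu+\frac{(20-\nu-4g-4\eta)^2}{6-2g}.$$
The right side is less than 79 when $g\le1$. The same holds when $g=2$ and $\nu+\eta=1$.

So $g\ge2$ and $\nu=\eta=0$. At most one black edge is not free, so some $h_i$ has no spur or leg. By Lemma 5 there are two links, one of which comes from a rung. Thus $\Omega$ consists of two discs with 14 steps in total. Each has total turn 4, and hence exactly one free edge by (2). Therefore $n\le12+14^2/4<80$, a contradiction.

### 6.2. The defects

Since $\Gamma$ is disconnected, each component $\Gamma'$ of $\Gamma$ supplies a boundary curve to a component of $\Omega$ with $b\ge2$. By (2), that component of $\Omega$ has total turn at most 0.

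Joins and links contribute at least 2 to this curve if $\Gamma'$ has an edge. They contribute at least 4 if $\Gamma'$ has at least three nodes or consists of two pentagon nodes. Here we use that the joins form a simple bipartite graph. Legs contribute 0, and each spur contributes $-2$.

If some $\Gamma'$ contains neither $h_i$, it has at least two pentagon nodes by Lemma 5. Then $\tau\le1$, and the total turn is positive, a contradiction. So $\Gamma$ has exactly two components, one containing each $h_i$, and both border the same annulus. If $\nu\ge2$, joins and links contribute at least 4 to this annulus while $\tau\le1$. This is again impossible.

Thus $\nu\le1$, $j=\nu$ and $\lambda=z=0$, and (3) gives $\tau=\nu+g$. If $\tau=0$, all three defects are legs. Filling them gives a flat annulus with two straight white boundary curves, contrary to (G2).

By (4), the defects are therefore one spur, one leg, and either one free edge or one pentagon node $Q$. Say the spur is at $h_1$.

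If $Q$ were joined to $h_2$, then $h_2\cup Q$ would meet $Q$, three pentagons $Nsws$ and at least three pentagons $Hwsw$. This contradicts (G4). So $Q$, if present, is joined to $h_1$. By Lemma 5 the leg is at $h_2$.

### 6.3. The fullerene is a tube

Fill the leg. If there is a free edge, unglue it, which creates a slit with two black steps. The surface is now flat and properly two-coloured. Its boundary curve at $h_2$ is straight, with seven white steps.

The triangles touching this curve form a row of seven white and seven black triangles. The far edge of the row is a closed straight line of length seven. At each vertex of this line, the row supplies three consecutive triangles $s,w,s$. Hence the line cannot pass through a boundary vertex with arc $wsw$ or $ws$. In particular it misses the curve we started from. It is also simple, because two such triples at one vertex would overlap.

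If the line misses the boundary, remove the row and repeat. The first row, without the filling triangle, forms cap A together with $h_2$. Each later row is a ring.

Consider the first line that meets the boundary. It does so at an arc $wsws$, $swsws$ or $sws$. In each case the triple $s,w,s$ lies at an end of the arc, so the line runs along the adjacent black step. This step cannot lie along $Q$, because the line would then follow that straight side to its end, where the arc is $ws$.

Let $D$ be the cut formed by the seven edges of $F$ that cross the line. We have shown that $D$ contains the spur, the free edge, or both. Every other edge of $D$ has a vertex $w$ as its far end. Two consecutive such edges lie on a hexagon $swswsw$, so their far ends have a common neighbour.

Suppose $D$ does not contain the spur. The far end of the free edge is adjacent to the far ends of both neighbouring edges of $D$, since both its faces are pentagons. The seven far ends and the five common neighbours then form a closed walk of length 12, from which at most five further edges lead onward. These edges separate $h_1$ from $h_2$, contrary to (F1). So $D$ contains the spur.

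*Suppose $Q$ is present.* Beyond the line we have a flat disc. Its sides are six steps of the line, a run along $h_1$, four steps along $Q$, and another run along $h_1$. The turns are $2,1,1,2$. By (G1) it is the trapezoid with sides $6,2,4,2$. In the notation of cap C, its two rows are
$$w_1s_1x_1t_1x_2t_2x_3t_3x_4s_4w_5\qquad\text{and}\qquad w_2s_2y_1p_1y_2p_2y_3s_3w_4.$$
With $h_1$ and $Q$ they form cap C. So $F$ is an (A,C)-tube.

*Suppose the free edge is present.* If it belonged to $D$, the region beyond the line would be a flat disc with sides $5,l,1,l'$ and turns $2,1,1,2$, where $l+l'=5$. Such a trapezoid has $l=l'=4$, so this is impossible.

Hence the far ends of $D$ are a vertex $u_0$ of $h_1$ and six white vertices $w_1,x_1,\dots,x_4,w_5$. The faces between them give the first path displayed above. The four pentagons at $h_1$ give a path $w_1s_1w_2s_2w_3s_3w_4s_4w_5$, with $w_i$ adjacent to $u_i$.

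The parts of these two paths between $s_1$ and $s_4$ form a 14-cycle. It has five inward edges, at $s_2,s_3,t_3,t_2,t_1$. The faces between consecutive inward edges already have $3,5,3,3,5$ vertices on the cycle.

By (F1), the cycle encloses a pentagon, a single vertex together with a chord, or a path on three vertices. The first option creates a face of length 7, and the second a face of length 4. In the third, the ends of the path must close the two faces that already have five vertices. This gives cap B, so $F$ is an (A,B)-tube.

## 7. The case where $K$ is present

We show that this case is impossible.

If $|\delta(K)|=9$, there is no defect. Lemma 5 gives $j\ge2$, while (3) gives $2j\le3$. So $|\delta(K)|=7$, and there is exactly one defect.

Let $p$ be the number of pentagons of $F$ not contained in $K$. Since $|K|$ is odd, Lemma 4 gives
$$|K|\le29,\ 17,\ 15,\ 11\qquad\text{when}\qquad p\ge7,\ 8,\ 9,\ 10,\ \text{respectively.}\tag{5}$$

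### 7.1. The defect is a black edge

Here $\nu=1$ and $n=12+|\Omega|+|K|$.

**A tie.** Equation (3) reads $3+z=2j+1+\rho$. We have $z\le2$, and $j\ge2$ by Lemma 5. So $z=j=2$. The only join of each $h_i$ contains both spokes next to the tie, and hence all five spokes other than the tie. Then $|\delta(K)|\ge10$, a contradiction.

**A rung.** By (3), $j\le1$. Lemma 5 forces $\lambda=2$, and then $j=0$. One side of the two links does not contain $K$. It is a flat disc of total turn 4, contrary to (2).

**A leg**, say at $h_2$. By Lemma 5, $h_1$ has a join. By (3), $j=1$ and $\lambda+\rho=1$. Fill the leg.

If $\rho=1$, we obtain a flat annulus whose curve at $h_2$ is straight and white. The other curve has at least one white step in direction $0^\circ$, and all its remaining steps have directions $0^\circ$ or $\pm60^\circ$. Its displacement has argument strictly between $-60^\circ$ and $60^\circ$, contrary to (G2).

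If $\lambda=1$, we obtain a trapezoid. Its sides are $7$ along $h_2$, then $l$ along $h_1$, then $l+l'+1$ along $K$, then $l'$ along $h_1$. Closing it requires $l=l'=7-(l+l'+1)$, so $l=l'=2$. Thus $|\Omega|=7^2-5^2-1=23$. There are four pentagons at $h_2$, one at the leg and two at $h_1$. So $p\ge7$ and $n\le12+23+29<80$.

**A spur**, say at $h_1$. By Lemma 5 and (3), the only edge of $\Gamma$ is a join from $h_2$ to $K$, and $\rho=0$. So $\Omega$ is a flat annulus. One curve has sides $5,1$ and turns $-1,-1$. The other has sides $a$ along $h_2$ and $a+1$ along $K$, with turns $1,1$, where $1\le a\le5$.

The holonomy of this annulus is a rotation of order three. Its threefold cyclic cover therefore develops into the plane, with boundary two equiangular hexagons. The area of the cover is the difference of their areas. By (G1),
$$3|\Omega|=a^2+4a(a+1)+(a+1)^2-46,\qquad\text{so}\qquad |\Omega|=2a^2+2a-15.$$
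The faces around $h_1$ already contain 14 vertices of $\Lambda$, so $a\ge4$. By (G3), $p\ge4+(a-1)$. Thus $n\le12+25+29$ if $a=4$, and $n\le12+45+17$ if $a=5$. Both bounds are below 80.

**A free edge.** By Lemma 5 and (3), $\Gamma$ is the path $h_1Kh_2$ and $\rho=0$. So $\Lambda$ is a patch with two pentagons. Let $a\le10$ be the total number of steps along $h_1$ and $h_2$. There are $a-5$ steps along $K$, so $L(\Lambda)=2a-5$. Lemma 4 gives $a\ge6$, and (G3) gives $p\ge2+(a-2)=a$.

Suppose $a=6$. One of the two sides along $K$ is empty, so there is a face $HwH'N$. Its vertex $w$ has degree 1 in $\Lambda$. The patch $\Lambda-w$ has $L=6$, so its order is even and at most 9. It therefore consists of just the two pentagons at the free edge. Let $P$ be the one adjacent to $w$. The neighbours of $P$ are the other pentagon and four faces $Hwsw$. This gives (a), a contradiction.

For $a=7,8,9,10$, Lemma 4 and parity give $|\Omega|\le19,29,41,55$. By (5), $n\le60,58,68,78$, respectively.

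### 7.2. The defect is a pentagon node $Q$

Now $n=17+|\Omega|+|K|$, and (3) reads
$$6=2j+\lambda+\rho.$$
By Lemma 5 both $h_i$ have a join, so $j\in\{2,3\}$. By (1), $\Omega$ has equally many white and black triangles. It therefore has equally many white and black steps.

**Suppose $j=3$.** Then $\lambda=\rho=0$. There are no negative turns, so (2) forces $\Gamma$ to be connected. It is thus a path, and $\Omega$ is an equiangular hexagon, possibly with sides of length zero.

The difference between a white side and the opposite black side is the same for all three pairs. Since the steps balance, opposite sides are equal. Up to exchanging $h_1$ and $h_2$ there are two possible paths. In both, let $l,l'$ be the sides along $h_2$.

*The path $h_1Kh_2Q$.* The sides along $Q$ and $h_1$ are opposite and have length 4. We have $l+l'\le4$ and $|\Omega|=2(4l+4l'+ll')$. Counting $Q$ and using (G3),
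$$p\ge7+\max(0,\,l+l'-2).$$
So $n\le17+28+29$ if $l+l'\le3$, and $n\le17+40+15$ otherwise. Both bounds are below 80.

*The path $h_1Qh_2K$.* The sides along $h_1$ and $K$ are opposite and have length 5. The two sides along $Q$ sum to 3, so $l+l'=3$ and $|\Omega|=2(15+ll')\le34$. Counting $Q$ and using (G3), we find at least $1+4+1+1=7$ pentagons disjoint from $K$.

The join from $h_2$ to $K$ has $7-5=2$ spokes. Adding the face $HN$ between them to $K$ gives a patch with $|K|+2$ vertices, $L=7$ and at most five pentagons. Lemma 4 gives $|K|\le27$. Hence $n\le17+34+27=78$.

**Suppose $j=2$.** Each $h_i$ has exactly one join, and $\lambda+\rho=2$. Let $\alpha\le1$ be the number of links between $h_1$ and $h_2$. Let $\beta$ be the number of links between $Q$ and $K$.

If $\beta=2$, the two links bound two discs, and by (2) each disc borders one $h_i$. Each disc is a trapezoid whose shorter parallel side is white and whose other three sides are black. Black steps then outnumber white steps, a contradiction. So $\beta\le1$.

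*Both $h_i$ are joined to $K$.* By Lemma 5, $\beta=1$. The faces around $Q$ are one face $NsN's$ and four faces $Nsws$. So the five vertices of $S$ adjacent to $Q$ have all their neighbours in $Q$, $K$ and four single-vertex components. Removing these five vertices from $S$ merges six odd components into one odd component. The result is a Tutte set with a component of excess 6, contrary to $\mu=4$.

*Both $h_i$ are joined to $Q$.* If $\alpha=1$, the side of the triangle $h_1Qh_2$ not containing $K$ is a flat disc of total turn 4, contrary to (2). So each $h_i$ has four pentagons $Hwsw$, and at least nine pentagons meet $h_1\cup Q\cup h_2$. This connected subgraph has 17 vertices and 13 outgoing edges. Applying Lemma 4 to the components of its complement gives $n\le17+13^2/3<80$.

*One hexagon, say $h_1$, is joined to $Q$, and $h_2$ is joined to $K$.* At least $1+(3-\beta)+(4-\alpha)$ pentagons meet $h_1\cup Q$. By (G4), $\alpha=\beta=1$. Then $\Gamma$ is the 4-cycle $h_1QKh_2$, and $\Omega$ consists of two parallelograms.

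Their sides along $h_1$ sum to 5. Their sides along $Q$ sum to 4, and so do the opposite sides along $h_2$. Thus $|\Omega|\le2\cdot5\cdot4=40$, and (G3) gives $p\ge1+3+2+2=8$. Hence $n\le17+40+17<80$.

Every case is contradictory, so $K$ is absent and Section 6 gives (c). Together with Section 3, this proves Theorem 1. ∎

## 8. Proofs of the corollaries

Each of (a)–(c) gives a face with at least five pentagonal neighbours. In case (c) it is the hexagon $u_1\dots u_6$ of cap A. This proves Corollary 2.

For Corollary 3, consider long tubes. Cap A contributes exactly one horseshoe. It is not bad, because the face beyond the edge $s_6s_7$ is a pentagon. The clusters of pentagons in B and C have at most four members.

So long (A,A)-tubes and (B,B)-tubes satisfy neither (a) nor (b). They do not satisfy (c), since they have two horseshoes and none, respectively, rather than one. By Theorem 1 they are 2-resonant.

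A long (A,B)-tube is not 2-resonant. Yet each of its connected subgraphs of bounded order misses one cap, and so also occurs in a long (A,A)-tube or (B,B)-tube. ∎

## References

1. D. Ye, Z. Qi, H. Zhang, On $k$-resonant fullerene graphs, *SIAM J. Discrete Math.* 23 (2009), 1023–1044; arXiv:0801.1483.
2. T. Kaiser, M. Stehlík, R. Škrekovski, On the 2-resonance of fullerenes, *SIAM J. Discrete Math.* 25 (2011), 1737–1745.
3. R. Yang, H. Zhang, 2-resonant fullerenes, *European J. Combin.* 49 (2015), 13–24; arXiv:1211.5640.
4. R. Yang, H. Zhang, Every extremal fullerene graph with no less than 60 vertices is 2-resonant, *MATCH Commun. Math. Comput. Chem.* 71 (2014), 99–114.
5. T. Došlić, Cyclical edge-connectivity of fullerene graphs and $(k,6)$-cages, *J. Math. Chem.* 33 (2003), 103–112.
6. Z. Qi, H. Zhang, A note on the cyclical edge-connectivity of fullerene graphs, *J. Math. Chem.* 43 (2008), 134–140.
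7. F. Kardoš, R. Škrekovski, Cyclic edge-cuts in fullerene graphs, *J. Math. Chem.* 44 (2008), 121–132.
8. K. Kutnar, D. Marušič, On cyclic edge-connectivity of fullerenes, *Discrete Appl. Math.* 156 (2008), 1661–1669.
9. J. Bornhöft, G. Brinkmann, J. Greinus, Pentagon–hexagon-patches with short boundaries, *European J. Combin.* 24 (2003), 517–529.
10. W. P. Thurston, Shapes of polyhedra and triangulations of the sphere, *Geom. Topol. Monogr.* 1 (1998), 511–549.
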